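# ASYMPTOTIC NORMALITY AND AVERAGING OF NONLINEAR TWO-TIME-SCALE STOCHASTIC APPROXIMATION ALGORITHMS FOR ALL POLYNOMIAL STEP SIZES

Claude

*Autonomous unpublished manuscript*

We study nonlinear two-time-scale stochastic approximation algorithms with step sizes of orders $n^{-b}$ and $n^{-a}$. The known central limit theorems require $b<2a$. We prove a joint central limit theorem on the whole range $0<a<b\le1$, with the usual rates and covariance matrices and a deterministic centering. For martingale noise and smooth data, the centering is a finite sum of powers of $n$. For independent inputs and mean-square Lipschitz noise, a continuously differentiable mean field is enough for a centering to exist. We prove the corresponding results for the averaged algorithm for all $0<a<b<1$, and show that, for smooth data, extrapolation restores asymptotic efficiency.

**1. Introduction.** Let $h=(f,g)$ be an unknown map from $\mathbb R^d\times\mathbb R^{d'}$ into itself, and let $z^*=(\theta^*,\mu^*)$ be a zero of $h$. Given noisy evaluations $X_{n+1}$ and $Y_{n+1}$ of $f$ and $g$ at $z_n=(\theta_n,\mu_n)$, the two-time-scale algorithm sets

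$$\theta_{n+1}=\theta_n+\beta_nX_{n+1},\qquad \mu_{n+1}=\mu_n+\gamma_nY_{n+1},\tag{1}$$

where $\beta_n=\beta_0n^{-b}$, $\gamma_n=\gamma_0n^{-a}$ and $0<a<b\le1$. We call $\theta_n$ the slow component and $\mu_n$ the fast one. Our subject is the central limit theorem (CLT)

$$\begin{pmatrix}\beta_n^{-1/2}(\theta_n-\theta^*-m_n)\\ \gamma_n^{-1/2}(\mu_n-\mu^*)\end{pmatrix}\xrightarrow{\mathcal D}\mathcal N\left(0,\begin{pmatrix}\Sigma_\theta&0\\0&\Sigma_\mu\end{pmatrix}\right),\tag{2}$$

where $(m_n)$ is nonrandom and the covariance matrices are given by (3) below.

For linear $h$, Konda and Tsitsiklis [7] proved the slow marginal of (2), with $m_n=0$, for a class of step sizes that contains our whole range. Mokkadem and Pelletier [12] proved (2), with $m_n=0$, for nonlinear $h$ with a quadratic remainder and $1/2<a<b\le1$. Hu, Doshi and Eun [6] carried their theorem over to Markovian noise. Building on [5], Han, Li, Liang and Zhang [4] obtained functional versions under global assumptions, when

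$$\frac{2}{1+\delta_H}\le\frac ba<1+\min(\delta_F,\delta_G)\le2.$$

Here $\delta_F$, $\delta_G$ and $\delta_H$ measure the regularity of the fast field, the slow field and the fast equilibrium map. They ask whether the conditions on $\delta_F$ and $\delta_H$ can be relaxed.

The obstacle to going further is a nonlinear bias. For $b=1$, $a>1/2$ and a remainder of order $1+\delta$, Sarkar and Aggarwal [14] found the sharp mean square rate $n^{-1}+n^{-a(1+\delta)}$. For constant step sizes, the bias is bounded in [9] and expanded to first order in [11]. We know of no limit law for the nonlinear algorithm when $b\ge2a$.

We first prove (2) for all $0<a<b\le1$. For martingale noise, Theorem 1 asks for Taylor expansions of order $b/a$ and gives $m_n$ as a finite expansion. It contains Theorem 1 of [12], and Proposition 1 shows that its remainder conditions are sharp. For the CLT (2), these two results also answer the question of [4]: under almost sure convergence, the condition on $\delta_H$ is not needed, while the one on $\delta_F$ is. Theorem 2 concerns algorithms driven by independent inputs. There, one continuous derivative is enough, however large $b/a$ is.

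We then turn to averaging. Extending the Polyak–Ruppert principle [13], Mokkadem and Pelletier [12] showed that the average of the $z_k$ is asymptotically efficient when $1/2<a<b<1$. The restriction $a>1/2$ is customary even with one time scale (see [10]). Theorem 3 gives a CLT with the efficient covariance matrix for all $0<a<b<1$, and Corollary 2 removes the centering without knowledge of the model.

As in [12], we assume almost sure convergence. We do not treat Markovian noise or functional convergence.

Several of our tools are classical. Our change of variables is a variant of those in [4, 7, 12]. The proof of Theorem 1 iterates the Poisson equation method [1], in the spirit of the expansions of Talay and Tubaro [16]. The three regimes of Corollary 1 resemble those found by Lamberton and Pagès [8] for Euler schemes. The proof of Theorem 2 resamples one input at a time, as in Wu [17]. Richardson–Romberg extrapolation is used with constant step sizes in [2, 11].

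Section 2 deals with the algorithm (1) and Section 3 with its average. The Appendix contains the technical lemmas and the counterexamples.

## 2. Convergence rate for all polynomial step sizes.

2.1. *Assumptions and notation.* For a square matrix $M$, let $-\Lambda^{(M)}$ be the largest real part of its eigenvalues. We write $\|\cdot\|_\nu$ for the $L^\nu$ norm and $\mathbb E_n$ for $\mathbb E(\cdot\,|\mathcal F_n)$. When applied to random quantities, the symbols $O$ and $o$ without subscript hold almost surely. Set

$$\epsilon_n=\frac{\beta_n}{\gamma_n},\qquad\tau_n=\frac1{n\beta_n},\qquad\sigma_n=\|z_n-z^*\|+\sqrt{\gamma_n}.$$

Our standing assumptions are as follows.

(A1) $z_n\to z^*$ a.s.

(A2) The map $h$ is differentiable at $z^*$, with Jacobian $Q=\begin{pmatrix}Q_{11}&Q_{12}\\Q_{21}&Q_{22}\end{pmatrix}$. Moreover, $\Lambda^{(Q_{22})}>0$ and $\Lambda^{(H)}>0$, where $K=Q_{12}Q_{22}^{-1}$ and $H=Q_{11}-KQ_{21}$.

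(A3) $\beta_0,\gamma_0>0$ and $0<a<b\le1$. If $b=1$, then $2\beta_0\Lambda^{(H)}>1$.

(A4) We have $(X_{n+1},Y_{n+1})=h(z_n)+\psi_n+\xi_{n+1}$, where $z_n$, $\psi_n$ and $\xi_n=(V_n,W_n)$ are adapted to a filtration $(\mathcal F_n)$, and almost surely:

- (i) $\mathbb E_n\xi_{n+1}=0$, and $\mathbb E_n(\xi_{n+1}\xi_{n+1}^T)$ is finite and tends to a nonrandom matrix $\Gamma$;
- (ii) $\lim_{R\to\infty}\limsup_n\mathbb E_n(\|\xi_{n+1}\|^2\mathbb 1_{\|\xi_{n+1}\|>R})=0$;
- (iii) $\psi_n=o(\sigma_n)$.

Each theorem also uses one of the next two conditions. The first depends on a real number $r>1$.

(S$_r$) There are nonrandom polynomial maps $\rho$ and $M_\ell$, where $\rho$ has no term of degree less than $2$, such that almost surely:

- (i) $h(z_n)+\psi_n=Q(z_n-z^*)+\rho(z_n-z^*)+o(\sigma_n^r)$;
- (ii) $\sup_n\mathbb E_n\|\xi_{n+1}\|^r<\infty$ and, for each integer $\ell$ with $2\le\ell\le1+r/2$,
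$$\mathbb E_n\,\xi_{n+1}^{\otimes\ell}=M_\ell(z_n-z^*)+o(\sigma_n^{r+2-2\ell}).$$

(R) The map $h$ is $C^1$ near $z^*$, $\psi_n=0$, and $\xi_{n+1}=\Xi(z_n,\zeta_{n+1})$. Here $\Xi$ is measurable, the $\zeta_n$ are adapted and identically distributed, and $\zeta_{n+1}$ is independent of $\mathcal F_n$. For $z,z'$ near $z^*$, the vector $\Xi(z,\zeta_1)$ is centered and square integrable, and
$$\|\Xi(z,\zeta_1)-\Xi(z',\zeta_1)\|_2\le C_0\|z-z'\|.$$

Put $\Gamma_\theta=(I,-K)\Gamma(I,-K)^T$ and $\tilde H=H+\frac{\mathbb 1_{b=1}}{2\beta_0}I$, and let $\Gamma_{22}$ be the lower right block of $\Gamma$. The matrices in (2) are the solutions of

$$\tilde H\Sigma_\theta+\Sigma_\theta\tilde H^T=-\Gamma_\theta,\qquad Q_{22}\Sigma_\mu+\Sigma_\mu Q_{22}^T=-\Gamma_{22}.\tag{3}$$

When (S$_r$) holds with $r\ge2$, let $\rho_2$ be the quadratic part of $\rho$ and set

$$B=(B_f,B_g)=\mathbb E\,\rho_2(0,\mathcal Z),\qquad\mathcal Z\sim\mathcal N(0,\Sigma_\mu).$$

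For smooth $h$ and $\psi_n=0$, the $i$th coordinate of $B$ is $\frac12\operatorname{tr}(\Sigma_\mu\nabla^2_{\mu\mu}h_i(z^*))$.

*Comments on the assumptions.*

1. For $r\le2$, condition (S$_r$)(ii) follows from (A4). For $r=b/a<2$, the remainder $O(\|z_n-z^*\|^2)+o(\sqrt{\beta_n})$ allowed in [12] is $o(\sigma_n^r)$. The assumptions of [12] therefore imply (A1)–(A4) and (S$_{b/a}$).

2. Condition (S$_r$) implies (S$_{r'}$) for $1<r'<r$. It holds for every $r$ if $\psi_n=0$, the noise is bounded, and $h$ and the conditional moments of the noise are smooth functions of the current state.

3. For small $a$, (A1) restricts the tails of the noise, since it forces $\gamma_nW_{n+1}\to0$ a.s.

4. The matrix $\Gamma$ may be singular. Taking $X_{n+1}=\mu_n-\theta_n$ and $\beta_n=1/n$, we thus cover ordinary Polyak–Ruppert averaging for every $a\in(0,1)$.

2.2. *Main results.*

THEOREM 1 [Joint CLT with martingale noise]. *Assume* (A1)–(A4) *and* (S$_{b/a}$). *Then* (2) *holds with*

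$$m_n=\sum_{\substack{i\ge1,\ l\ge0\\ ia+l(1-b)\le b/2}}c_{il}\,\gamma_n^i\tau_n^l,\tag{4}$$

*where the $c_{il}$ are nonrandom vectors and only $l=0$ is used if $b=1$. If $b\ge2a$, then*

$$c_{10}=-\Big(H+\mathbb 1_{b=1}\frac a{\beta_0}I\Big)^{-1}(B_f-KB_g).\tag{5}$$

*If $b<2a$, then $m_n=0$, and the remainder in* (S$_{b/a}$)(i) *may be weakened to $o(\|\theta_n-\theta^*\|+\sigma_n^{b/a})$.*

The proof computes all the $c_{il}$ by solving finitely many linear equations. The next statement follows at once from (4).

COROLLARY 1 [The three regimes]. *Under the assumptions of Theorem 1:*

1. *If $b<2a$, then $\beta_n^{-1/2}(\theta_n-\theta^*)\xrightarrow{\mathcal D}\mathcal N(0,\Sigma_\theta)$.*
2. *If $b=2a$, then $\beta_n^{-1/2}(\theta_n-\theta^*)\xrightarrow{\mathcal D}\mathcal N(\gamma_0\beta_0^{-1/2}c_{10},\Sigma_\theta)$.*
3. *If $b>2a$, then $\gamma_n^{-1}(\theta_n-\theta^*)\to c_{10}$ in probability.*

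With independent inputs, the smoothness required no longer depends on the step sizes.

THEOREM 2 [Joint CLT with a $C^1$ mean field]. *Assume* (A1)–(A4) *and* (R). *Then* (2) *holds for a nonrandom sequence $m_n=o(\sqrt{\gamma_n})$ that does not depend on the initial point.*

Neither theorem survives if the hypotheses on the remainders and on the noise are simply dropped.

PROPOSITION 1 [Sharpness]. *Let $d=d'=1$, $\beta_0=\gamma_0=1$ and $0<a<b\le1$. There are algorithms with bounded noise and $\psi_n=0$ that satisfy* (A1)–(A4), *satisfy* (S$_{b/a}$) *with $O$ in place of $o$, and have the following properties.*

1. *If $b<2a$, then $f$ is linear and* (2) *fails for $m_n=0$.*
2. *If $b>2a$, then $f$ and $g$ are polynomials, and $\beta_n^{-1/2}(\theta_n-\theta^*-m_n)$ has a Gaussian limit for no nonrandom sequence $(m_n)$.*

2.3. *Proof of Theorem 1.* In all proofs we take $z^*=0$. The integer $n_0$ is large and fixed, and $C$ denotes a constant that may change from line to line.

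We first make the linear part of the recursion block diagonal. We then replace each polynomial expression involving the fast variable by a telescoping difference and simpler expressions. What remains is a recursion in the slow variable alone.

2.3.1. *Reduction to a block diagonal recursion.* Put $D_n=\operatorname{diag}(\beta_nI,\gamma_nI)$, $J=Q_{22}^{-1}Q_{21}$ and $N_n=h(z_n)+\psi_n-Qz_n$, so that $N_n=o(\sigma_n)$. Define

$$P_n=\begin{pmatrix}I&-\epsilon_nK\\J&I\end{pmatrix},\qquad T_n=D_n^{-1}P_{n+1}D_n=\begin{pmatrix}I&-\frac{\epsilon_{n+1}}{\epsilon_n}K\\ \epsilon_nJ&I\end{pmatrix},$$

and let $P$ and $T$ be their limits. With $A=\operatorname{diag}(H,Q_{22})$, block multiplication gives $TQ=AP$. The vector $w_n=(x_n,y_n)=P_nz_n$ satisfies

$$w_{n+1}=w_n+D_n\big[A_nw_n+T_n(N_n+\xi_{n+1})\big],\tag{6}$$

where $A_n=[D_n^{-1}(P_{n+1}-P_n)+T_nQ]P_n^{-1}$. We have

$$\frac1n=\gamma_n\epsilon_n\tau_n,\qquad\frac{\epsilon_{n+1}-\epsilon_n}{\beta_n}=\epsilon_n\tau_n\,n\big[(1+1/n)^{a-b}-1\big].\tag{7}$$

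Since $\tau_n$ is bounded, $A_n-A$, $T_n-T$ and $P_n^{-1}-P^{-1}$ are $O(\epsilon_n)$.

For $n>k\ge n_0$, set

$$G_{n,k}=\prod_{j=k+1}^{n-1}(I+D_jA)\,D_k=\operatorname{diag}(G^x_{n,k},G^y_{n,k}),\qquad L_n=(L_n^\theta,L_n^\mu)=\sum_{k=n_0}^{n-1}G_{n,k}T\xi_{k+1}.$$

Fix $\mathbb 1_{b=1}/(2\beta_0)<\lambda<\Lambda^{(H)}$ and $0<\kappa<\Lambda^{(Q_{22})}$. Write $\beta_{k:n}=\sum_{j=k+1}^n\beta_j$, and define $\gamma_{k:n}$ likewise. The matrices $G_{n,k}$ are controlled by the kernels

$$p_{n,k}=\beta_ke^{-\lambda\beta_{k:n}},\qquad q_{n,k}=\gamma_ke^{-\kappa\gamma_{k:n}},\qquad t_{n,k}=p_{n,k}+q_{n,k},$$

whose properties are collected in Lemma 5 of the Appendix.

Our hypotheses are almost sure ones, so we use localized moments. We write $Z_n=O_{[\nu]}(v_n)$ if there are events $\Omega'$, of probability arbitrarily close to $1$, such that $\|Z_n\mathbb 1_{\Omega'}\|_\nu=O(v_n)$. We define $o_{[\nu]}$ in the same way. These relations imply the corresponding ones in probability, and their rules are given in Lemma 6. The next lemma is proved in Section A.2.

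LEMMA 1 [The linear part]. *Under* (A2)–(A4), *$(\beta_n^{-1/2}L_n^\theta,\gamma_n^{-1/2}L_n^\mu)$ converges in distribution to the Gaussian law in* (2).

LEMMA 2 [First bounds]. *Assume* (A1)–(A4), *and let $\nu\ge2$ be such that $\sup_n\mathbb E_n\|\xi_{n+1}\|^\nu<\infty$ a.s. Then*

$$\sigma_n=O_{[\nu]}(\sqrt{\gamma_n}),\qquad\mu_n=L_n^\mu+o_{\mathbb P}(\sqrt{\gamma_n}),\qquad\theta_n=x_n+o_{\mathbb P}(\sqrt{\beta_n}).$$

PROOF. Iterating (6) gives $w_n=w_n^0+\sum_kG_{n,k}R_k$, where

$$R_k=(A_k-A)w_k+T_kN_k=o(\|w_k\|+\sqrt{\gamma_k}).$$

Here $w^0_n$ is $\sum_kG_{n,k}T_k\xi_{k+1}$ plus an initial term of size $O(t_{n,n_0})\|w_{n_0}\|$. By Lemmas 5 and 6(c), $w^0_n=L_n+o_{[\nu]}(\sqrt{\gamma_n})=O_{[\nu]}(\sqrt{\gamma_n})$. Lemma 6(d) then gives $w_n=L_n+o_{[\nu]}(\sqrt{\gamma_n})$, which proves the first claim. The others follow from $\theta_n=x_n+\epsilon_nK\mu_n$ and $\mu_n=y_n-J\theta_n$, since $\epsilon_n\sqrt{\gamma_n}=o(\sqrt{\beta_n})$ and $L_n^\theta=O_{\mathbb P}(\sqrt{\beta_n})$. $\square$

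2.3.2. *Elimination of polynomial terms.* In this subsection, (S$_r$) holds for an arbitrary $r>1$.

DEFINITION 1 [Scales and terms]. A *scale* is a monomial $s_n=\gamma_n^i\epsilon_n^j\tau_n^l$ with nonnegative integer powers. If $b=1$, then $\tau_n$ is constant and we take $l=0$. We treat scales as formal monomials. The *exponent* of $s$ is $e(s)=ia+j(b-a)+l(1-b)$.

A *term* is a sequence $s_n\phi(w_n)$, where $\phi(x,y)$ is a real polynomial, homogeneous in $x$ and in $y$ separately. If $\phi$ has total degree $k$, the term has *degree* $k$ and *order* $k+2e(s)/a$. It is *admissible* if $k\ge2$, or if $k=1$ and $s\neq1$, or if $k=0$ and $\gamma$ divides $s$.

DEFINITION 2 [Negligible sequences]. A sequence $(U_{n+1})$ is *negligible* if it is the sum of a sequence that is $o_{[1]}(\gamma_n^{r/2})$ and a martingale difference sequence whose conditional variance tends to $0$ a.s.

Only finitely many scales have an exponent below a given bound, and only $s=1$ has exponent $0$. By Lemma 2, with $\nu=\max(2,r)$, and Lemma 6(a), every sequence that is $o(\sigma_n^r)$ is negligible. A term of order $r'$ is $O(\sigma_n^{r'})$, so it is negligible if $r'>r$.

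By (7), the entries of $A_n-A$, $T_n-T$ and $P_n^{-1}-P^{-1}$ are linear combinations of scales divisible by $\epsilon$, up to an error smaller than any prescribed power of $1/n$. Hence, coordinate by coordinate,

$$F_n:=A_nw_n+T_nN_n=Aw_n+(\text{admissible terms of positive degree})+o(\sigma_n^r).\tag{8}$$

All sums of terms here and below are finite.

LEMMA 3 [Elimination of one term]. *Let $s_n\phi(w_n)$ be an admissible term of degree $k\ge1$ and order $r'\le r$. Put $\alpha_n=\gamma_n$ if $\phi$ depends on $y$, and $\alpha_n=\beta_n$ otherwise. There is a polynomial $u$, with the same homogeneity as $\phi$, such that*

$$s_n\phi(w_n)=\frac{s_n}{\alpha_n}\big[u(w_{n+1})-u(w_n)\big]+S_n+U_{n+1}.$$

*Here $U$ is negligible and $S_n$ is a sum of admissible terms. Each of them has either order greater than $r'$, or order $r'$ and degree $k-2$.*

PROOF. In the two cases, define respectively

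$$u(x,y)=-\int_0^\infty\phi(x,e^{tQ_{22}}y)\,dt,\qquad u(x)=-\int_0^\infty\phi(e^{tH}x)\,dt.$$

The integrals converge by (A2). We have $\nabla_yu\cdot Q_{22}y=\phi$ in the first case and $\nabla_xu\cdot Hx=\phi$ in the second. By Taylor's formula, $s_n\alpha_n^{-1}[u(w_{n+1})-u(w_n)]$ is the sum, over $1\le j\le k$ and $0\le\ell\le j$, of

$$I_{j,\ell}=\frac{s_n}{\alpha_n\,\ell!\,(j-\ell)!}\,\nabla^ju(w_n)\big[(D_nF_n)^{\otimes(j-\ell)}\otimes(D_nT_n\xi_{n+1})^{\otimes\ell}\big].$$

In coordinates, each summand of $I_{j,\ell}$ contains a product of $j$ step sizes. After division by $\alpha_n$, this product is $\gamma_n^{j-1}$ times a nonnegative power of $\epsilon_n$. (When $\alpha_n=\beta_n$, only derivatives in $x$ occur.)

*The first-order drift.* By (8) and the choice of $u$, $I_{1,0}$ equals $s_n\phi(w_n)$, plus admissible terms of order greater than $r'$, plus $o(\sigma_n^r)$. In the first case, one of these terms is $s_n\epsilon_n\nabla_xu\cdot Hx_n$.

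*The summands with $\ell=1$.* These are martingale differences. Their conditional variance is $O(\gamma_n^2)$ if $j\ge2$, and $O(s_n^2\|w_n\|^{2k-2})$ if $j=1$. The latter tends to $0$ by admissibility, so all are negligible.

*Centering the summands with $\ell\ge2$.* Here $2\le\ell\le k\le r$. Moreover, $|I_{j,\ell}|\le C_n\gamma_n^{\ell-1}\|\xi_{n+1}\|^\ell$, with $(C_n)$ adapted and a.s. bounded. Write $I_{j,\ell}=I'+I''$, where $I'$ is its restriction to the event $\{\gamma_n\|\xi_{n+1}\|\le1/\log n\}$. Then $|I'|\le C_n\|\xi_{n+1}\|/\log n$, so $I'-\mathbb E_nI'$ is negligible. Also,

$$\mathbb E_n|I''|\le C_n\gamma_n^{r-1}(\log n)^{r-\ell}\,\mathbb E_n\big(\|\xi_{n+1}\|^r\mathbb 1_{\gamma_n\|\xi_{n+1}\|>1/\log n}\big)=o(\gamma_n^{r/2}).$$

For $r>2$, the last equality holds because $r-1>r/2$. For $r=2$, we have $\ell=2$ and it follows from (A4)(ii). By Lemma 6(b), $I_{j,\ell}-\mathbb E_nI_{j,\ell}$ is negligible.

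*The conditional means for $j\ge2$ and $\ell\ne1$.* If $\ell>1+r/2$, then $\mathbb E_nI_{j,\ell}=O(\gamma_n^{\ell-1})=o(\sigma_n^r)$. Otherwise, (8) and (S$_r$)(ii) express $\mathbb E_nI_{j,\ell}$ as a sum of terms plus $o(\sigma_n^r)$, because $\gamma_n^{\ell-1}\sigma_n^{r+2-2\ell}\le\sigma_n^r$ for $\ell\ge2$. The scales of these terms are divisible by $s\gamma^{j-1}$, so the terms are admissible. Their order is at least

$$r'+2(j-1)-j+(j-\ell)=r'+2j-2-\ell.$$

This exceeds $r'$ unless $j=\ell=2$. In that case, the terms of order $r'$ have scale $s\gamma$ and degree $k-2$. $\square$

REMARK 1. There are finitely many pairs (order, degree) with order at most $r$. Repeated use of Lemma 3 therefore stops after finitely many steps.

REMARK 2. A term of degree $0$ and scale exactly $\gamma$ occurs in $S_n$ only when $s=1$ and $\phi$ is a quadratic form in $y$. It then equals

$$-\tfrac12\gamma_n\operatorname{tr}(\Gamma_{22}\nabla^2u)=\gamma_n\mathbb E\phi(\mathcal Z),$$

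since $\Sigma_\mu=\int_0^\infty e^{tQ_{22}}\Gamma_{22}e^{tQ_{22}^T}dt$. Furthermore, $S_n$ never contains a term of scale $1$ and degree $2$. In (8), the part of scale $1$ that is a quadratic form in $y$ is $T\rho_2(0,y_n)$.

2.3.3. *Body of the proof.* Take $r=b/a$. Then $\gamma_n^{r/2}$ is proportional to $\sqrt{\beta_n}$, and

$$\epsilon_n\sigma_n=O(\sigma_n^{2r-1})=o(\sigma_n^r).\tag{9}$$

Insert (8) in the first block row of (6), and apply Lemma 3 repeatedly to the terms that depend on $y$. We obtain

$$x_{n+1}=x_n+\beta_n\big[Hx_n+\Psi_n(x_n)+V_{n+1}-KW_{n+1}+U_{n+1}\big]+\sum_{(s,u)}s_n\epsilon_n\big[u(w_{n+1})-u(w_n)\big].\tag{10}$$

Here $U$ is negligible, the $u$ are vector-valued polynomials with $u(0)=0$, and $\Psi_n(x_n)$ is a sum of admissible terms that do not depend on $y$. If $b\ge2a$, Remark 2 shows that the coefficient of $\gamma_n$ in $\Psi_n(0)$ is $B_f-KB_g$.

Put $\Theta_n=\sum_{(s,u)}s_{n-1}\epsilon_{n-1}u(w_n)$, which is $O(\epsilon_n\sigma_n)$. Since $s_n\epsilon_n-s_{n-1}\epsilon_{n-1}=O(\epsilon_n/n)=O(\beta_n\epsilon_n)$, the last sum in (10) equals

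$$\Theta_{n+1}-\Theta_n+\beta_nO(\epsilon_n\sigma_n).$$

*Construction of the centering.* Let $m_n$ be a linear combination of scales divisible by $\gamma$, and consider its defect

$$Hm_n+\Psi_n(m_n)-\beta_n^{-1}(m_{n+1}-m_n).$$

Every scale satisfies $\beta_n^{-1}(s_{n+1}-s_n)=-e(s)\tau_ns_n+O(1/n)$. Up to $o(\sqrt{\beta_n})$, the defect is therefore a linear combination of scales divisible by $\gamma$ and of exponent at most $b/2$.

Let $vs_n$ be a summand of least exponent in this combination. Add $cs_n$ to $m_n$, where

$$\Big(H+\mathbb 1_{b=1}\frac{e(s)}{\beta_0}I\Big)c=-v.$$

The matrix is invertible by (A2) and (A3), because $e(s)\le1/2$. This addition removes $vs_n$. Since the terms of $\Psi_n$ are admissible, it otherwise changes the defect only by scales of larger exponent.

Starting from $m_n=0$, we thus reach a defect $o(\sqrt{\beta_n})$ in finitely many steps. A scale divisible by $\gamma\epsilon$ has exponent at least $b$, so $m_n$ has the form (4). The first step gives (5).

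*Conclusion.* Since $x_n\to0$ and $m_n\to0$, admissibility gives $\Psi_n(x_n)-\Psi_n(m_n)=o(\|x_n-m_n\|)$. By (9) and (10), the vector $Z_n=x_n-\Theta_n-m_n$ satisfies

$$Z_{n+1}=Z_n+\beta_n\big[HZ_n+o(\|Z_n\|)+V_{n+1}-KW_{n+1}+U'_{n+1}\big],\tag{11}$$

with $U'$ negligible. Apply Lemma 6(c) to the martingale differences, and then Lemma 6(d) with $\nu=1$ and $e=b/2$. This yields $Z_n=L_n^\theta+o_{[1]}(\sqrt{\beta_n})$. Hence $x_n=m_n+L_n^\theta+o_{\mathbb P}(\sqrt{\beta_n})$, and Lemmas 1 and 2 give (2).

If $b<2a$, all the admissible terms in (8) have order at least $\min(2,2r-1)>r$. Lemma 3 is then not used, and $Z_n=x_n$. An additional remainder $o(\|\theta_n\|)$ is $o(\|Z_n\|+\epsilon_n\sigma_n)$, so (11) still holds. This proves the last assertion. $\square$

2.4. *Proof of Theorem 2.* We show that the influence of each input on $\theta_n$ is asymptotically the same as in the linear case. We use the Efron–Stein inequality [15]: if $F$ is a square integrable function of independent variables, and $F^{(k)}$ is obtained by replacing the $k$th variable by an independent copy, then

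$$\|F-\mathbb EF\|_2^2\le\tfrac12\sum_k\|F-F^{(k)}\|_2^2.$$

Let $\Pi$ be the projection on the closed ball of small radius $\delta$ around $0$. Set $N(z)=h(\Pi z)-Q\Pi z$ and $\omega(t)=\sup_{\|z\|\le\min(t,\delta)}\|\nabla h(z)-Q\|$. Then $\omega\le\omega(\delta)$, $\omega(t)\to0$ as $t\to0$, and

$$\|N(z)-N(z')\|\le\omega(\|z\|+\|z'\|)\,\|z-z'\|.\tag{12}$$

Define an auxiliary algorithm by $\hat z_{n_0}=0$ and

$$\hat z_{n+1}=\hat z_n+D_n\big[Q\hat z_n+N(\hat z_n)+\Xi(\Pi\hat z_n,\zeta_{n+1})\big].\tag{13}$$

The vector $\hat w_n=P_n\hat z_n$ satisfies the analogue of (6). By Lemma 5,

$$\|\hat w_n\|_2\le C\sqrt{\gamma_n}+C\big(\epsilon_{n_0}+\omega(\delta)\big)\sum_{k<n}t_{n,k}\|\hat w_k\|_2,$$

where $C$ does not depend on $\delta$ or $n_0$. For $\delta$ small and $n_0$ large, induction gives $\|\hat z_n\|_2=O(\sqrt{\gamma_n})$. By (12) and the Cauchy–Schwarz inequality, $\mathbb E\|N(\hat z_n)\|=o(\sqrt{\gamma_n})$. Taking expectations in the iterated recursion, we get $\mathbb E\hat z_n=o(\sqrt{\gamma_n})$. We set

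$$m_n=\mathbb E\hat\theta_n.$$

LEMMA 4 [Propagation of a perturbation]. *Let $\delta$ be small enough, $n_0$ large enough and $k\ge n_0$. Let $z'$ and $z''$ solve* (13) *for $n\ge k+1$, from a square integrable initial pair independent of $(\zeta_j)_{j\ge k+2}$. Define $\iota$, $\Delta_n=(\Delta^x_n,\Delta^y_n)$ and $\chi$ by*

$$z'_{k+1}-z''_{k+1}=D_k\iota,\qquad P_n(z'_n-z''_n)=G_{n,k}T_k\iota+\Delta_n,$$

$$\chi=\sup_{j>k}\big\|\omega(\|z'_j\|+\|z''_j\|)\,\iota\big\|_2+(\epsilon_k+\sqrt{\gamma_k})\|\iota\|_2.$$

*Then, for $n>k$,*

$$\|\Delta_n\|_2+\|N(z'_n)-N(z''_n)\|_2\le C\chi\,t_{n,k},\qquad\|\Delta_n^x\|_2\le C\chi\,p_{n,k}.$$

PROOF. We have $\Delta_{k+1}=0$ and $\Delta_n=\sum_{j=k+1}^{n-1}G_{n,j}(e_j+U_{j+1})$, where

$$e_j=(A_j-A)P_j(z'_j-z''_j)+T_j\big[N(z'_j)-N(z''_j)\big],$$

$$U_{j+1}=T_j\big[\Xi(\Pi z'_j,\zeta_{j+1})-\Xi(\Pi z''_j,\zeta_{j+1})\big].$$

Let $R_n=\max_{k<j\le n}\|\Delta_j\|_2/t_{j,k}$, which is finite. For $k<j\le n$, (12) and (R) give

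$$\|e_j\|_2+\|N(z'_j)-N(z''_j)\|_2\le Ct_{j,k}\big[\chi+(\omega(\delta)+\epsilon_k)R_n\big],\qquad\|U_{j+1}\|_2\le Ct_{j,k}\big[\|\iota\|_2+R_n\big].$$

The $U_{j+1}$ are martingale differences, hence orthogonal. By Lemma 5(c), both $\|\Delta_n\|_2/t_{n,k}$ and $\|\Delta_n^x\|_2/p_{n,k}$ are at most

$$C_1\big[\chi+(\omega(\delta)+\epsilon_k+\sqrt{\gamma_k})R_n\big],$$

where $C_1$ does not depend on $\delta$, $n_0$, $k$ or $n$. Choose $\delta$ and $n_0$ so that $C_1(\omega(\delta)+\epsilon_{n_0}+\sqrt{\gamma_{n_0}})\le1/2$. Then $R_n\le2C_1\chi$, and all the claims follow. $\square$

*Resampling one input.* Apply Lemma 4 with $z'=\hat z$ and with $z''$ obtained by replacing $\zeta_{k+1}$ by an independent copy $\zeta'_{k+1}$. Write $\iota_k$ and $\chi_k$ for the resulting quantities, and put $\iota_k^0=\Xi(0,\zeta_{k+1})-\Xi(0,\zeta'_{k+1})$. Then

$$\|\iota_k-\iota_k^0\|_2\le2C_0\|\hat z_k\|_2\to0.$$

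The vectors $z'_j$ and $z''_j$ have the same law. The bounded variables $\omega_j=\omega(\|z'_j\|+\|z''_j\|)$ therefore tend to $0$ in $L^2$ as $k\to\infty$, uniformly in $j>k$. For every $R$,

$$\|\omega_j\iota_k^0\|_2\le R\|\omega_j\|_2+\omega(\delta)\big\|\iota_k^0\mathbb 1_{\|\iota_k^0\|>R}\big\|_2.$$

Since the law of $\iota_k^0$ does not depend on $k$, we conclude that

$$\chi_k\to0.\tag{14}$$

Let $\xi^0_{k+1}=\Xi(0,\zeta_{k+1})$, and define $L_n^{0}$ as $L_n^\theta$ with $\xi^0$ in place of $\xi$. Resampling $\zeta_{k+1}$ changes $\hat x_n-L_n^0$ by the first block of $G_{n,k}(T_k\iota_k-T\iota_k^0)+\Delta_n$. By Lemma 4 and (14), this change has $L^2$ norm at most $\chi'_kp_{n,k}$, where $\chi'_k\to0$. The Efron–Stein inequality and Lemma 5 give

$$\|\hat x_n-\mathbb E\hat x_n-L_n^0\|_2^2\le\tfrac12\sum_k(\chi'_k)^2p_{n,k}^2=o(\beta_n).$$

As $\|\hat\theta_n-\hat x_n\|_2=O(\epsilon_n\sqrt{\gamma_n})$, it follows that

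$$\|\hat\theta_n-m_n-L_n^0\|_2=o(\sqrt{\beta_n}).\tag{15}$$

*Return to the original algorithm.* Fix $k$ and apply Lemma 4 with $z'_{k+1}=\Pi z_{k+1}$ and $z''=\hat z$. It gives $\|z'_n-\hat z_n\|_2=O(t_{n,k})$. On the event $\{\sup_{n>k}\|z_n\|\le\delta\}$, we have $z'_n=z_n$ for all $n>k$. By (A1), the probability of this event tends to $1$ as $k\to\infty$. Lemma 5 now shows that

$$z_n-\hat z_n=o_{\mathbb P}(\sqrt{\beta_n}),\qquad\text{and}\qquad\sum_n\|z_n-\hat z_n\|<\infty\ \text{ a.s. if }b<1.\tag{16}$$

Finally, $\mathbb E_n\|\xi_{n+1}-\xi_{n+1}^0\|^2\to0$ a.s., so $L_n^0=L_n^\theta+o_{\mathbb P}(\sqrt{\beta_n})$ by Lemma 6(c). Theorem 2 follows from (15), (16) and Lemmas 1 and 2. $\square$

## 3. The averaging principle for all polynomial step sizes.

3.1. *Averaging and asymptotic efficiency.* Let $b<1$ and $\bar z_n=n^{-1}\sum_{k=1}^nz_k$. The matrix $Q$ is invertible, since $\det Q=\det H\det Q_{22}$. By block inversion, the efficient covariance matrix identified in [12] is $Q^{-1}\Gamma(Q^{-1})^T$.

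THEOREM 3 [Joint CLT for the averaged algorithm]. *Assume* (A1)–(A4) *with $b<1$, and either* (S$_{1/a}$) *or* (R). *There is a nonrandom sequence $(\bar m_n)$ such that*

$$\bar z_n-z^*=\bar m_n-\frac1n\sum_{k=1}^nQ^{-1}\xi_{k+1}+o_{\mathbb P}(n^{-1/2}).\tag{17}$$

*In particular,*

$$\sqrt n\,(\bar z_n-z^*-\bar m_n)\xrightarrow{\mathcal D}\mathcal N\big(0,Q^{-1}\Gamma(Q^{-1})^T\big).$$

*Under* (S$_{1/a}$), *one can take*

$$\bar m_n=\sum_{\substack{i\ge1,\ j,l\ge0\\ ia+j(b-a)+l(1-b)\le1/2}}\bar c_{ijl}\,\gamma_n^i\epsilon_n^j\tau_n^l,\tag{18}$$

*where the vectors $\bar c_{ijl}$ depend only on $a$, $b$, $Q$, $\rho$ and the $M_\ell$. If $a\le1/2$, then $\bar c_{100}=-(1-a)^{-1}Q^{-1}B$.*

For $a>1/2$, the sum (18) is empty, and we recover Theorem 2 of [12]. If $B\ne0$, the condition $a>1/2$ is also necessary for $\bar z_n$ to be asymptotically efficient. For smaller $a$, the centering can be cancelled, because its dependence on $\beta_0$ and $\gamma_0$ is known.

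Let $\mathcal E$ be the set of the numbers $2^{j-l}3^{i-j}$, where $(i,j,l)$ runs over the indices in (18). We have $1\notin\mathcal E$, since $i=j=l$ would give the exponent $i>1/2$. Define weights $\pi_t$, which depend only on $a$ and $b$, by

$$\sum_t\pi_tX^t=\prod_{v\in\mathcal E}\frac{X-v}{1-v}.$$

COROLLARY 2 [Efficiency by extrapolation]. *Let $0<a<b<1$. For $0\le t\le|\mathcal E|$, let $\bar z_n^{(t)}$ be the average of a run with step sizes $2^t\beta_n$ and $3^t\gamma_n$. Suppose that all runs satisfy* (A1)–(A4), (R) *and* (S$_{1/a}$), *with the same $h$, $z^*$, $\Xi$, $\rho$, $M_\ell$ and the same inputs $\zeta_n$. Then*

$$\sqrt n\,\Big(\sum_t\pi_t\bar z_n^{(t)}-z^*\Big)\xrightarrow{\mathcal D}\mathcal N\big(0,Q^{-1}\Gamma(Q^{-1})^T\big).$$

3.2. *Proof of Theorem 3.* The CLT follows from (17) and the martingale CLT recalled in Section A.2. We prove (17) under each of the two conditions.

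3.2.1. *Under* (S$_{1/a}$). We use Section 2.3.2 with $r=1/a$. By Lemma 6(c), the average of a negligible sequence is then $o_{\mathbb P}(n^{-1/2})$. From (6), (8) and the identity $P^{-1}A^{-1}T=Q^{-1}$, we get

$$z_n+Q^{-1}\xi_{n+1}=P^{-1}A^{-1}D_n^{-1}(w_{n+1}-w_n)+(\text{admissible terms})+(\text{a negligible sequence}).$$

Among these terms, the part of scale $1$ that is a quadratic form in $y$ is $-Q^{-1}\rho_2(0,y_n)$.

Each coordinate of the first expression on the right is a sum of differences of the type appearing in Lemma 3, with $s=1$ and $u$ linear. Any difference of that type can be written as

$$\frac{s_n}{\alpha_n}\big[u(w_{n+1})-u(w_n)\big]=\Big[\frac{s_n}{\alpha_n}u(w_{n+1})-\frac{s_{n-1}}{\alpha_{n-1}}u(w_n)\Big]-\Big(\frac{s_n}{\alpha_n}-\frac{s_{n-1}}{\alpha_{n-1}}\Big)u(w_n).\tag{19}$$

The last coefficient is $s_n/(n\alpha_n)$ times a power series in $1/n$, and $1/(n\alpha_n)$ is $\tau_n$ or $\epsilon_n\tau_n$. Since $b<1$, the last part of (19) consists, up to $o(\sigma_n^r)$, of admissible terms of order greater than that of $s_nu(w_n)$.

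We can therefore apply Lemma 3 and (19) alternately until no term of positive degree is left. By Remark 1, this takes finitely many steps. We obtain

$$z_n+Q^{-1}\xi_{n+1}=\Theta_{n+1}-\Theta_n+\sum_sv_ss_n+U_{n+1}.\tag{20}$$

Here $U$ is negligible, and $\Theta_{n+1}$ is a finite sum of expressions $s_nu(w_{n+1})/\alpha_n$ with $u(0)=0$. The sum in (20) runs over the scales divisible by $\gamma$ with $e(s)\le1/2$. By Remark 2, $v_\gamma=-Q^{-1}B$ if $a\le1/2$.

We now average (20). For the scales in the sum,

$$\frac1n\sum_{k\le n}s_k=\frac{s_n}{1-e(s)}+O(1/n).$$

A summand of $\Theta_{n+1}/n$ with $\alpha=\gamma$ is $O_{\mathbb P}(n^{a/2-1})$ by Lemma 2. If $\alpha=\beta$, then $u$ depends only on $x$. Theorem 1 and Lemma 2 give $x_{n+1}=m_n+O_{\mathbb P}(\sqrt{\beta_n})$, so that summand equals

$$\tau_ns_nu(m_n)+O_{\mathbb P}(n^{b/2-1}).$$

Its first part is a linear combination of scales divisible by $\gamma\tau$. All the errors are $o_{\mathbb P}(n^{-1/2})$. Discarding the scales of exponent greater than $1/2$, we obtain (17), (18) and the value of $\bar c_{100}$.

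When $b<1$, the constants $\beta_0$ and $\gamma_0$ enter (7), Lemma 3, the construction of $m_n$ and (19) only through the scales. The coefficients $\bar c_{ijl}$ therefore do not depend on them.

3.2.2. *Under* (R). Put $\tilde z_k=\hat z_k-\mathbb E\hat z_k$. Centering (13) and summing over $n_0\le k\le n$ gives

$$Q\sum_k\tilde z_k=\sum_kD_k^{-1}(\tilde z_{k+1}-\tilde z_k)-\sum_k\big[N(\hat z_k)-\mathbb EN(\hat z_k)\big]-\sum_k\Xi(\Pi\hat z_k,\zeta_{k+1}).$$

By (15) and the bound $\|\hat z_k\|_2=O(\sqrt{\gamma_k})$, we have $\|D_k^{-1}\tilde z_k\|_2=O(k^{b/2})$. Summation by parts shows that the first sum on the right has $L^2$ norm $O(n^{b/2})=o(\sqrt n)$.

By Lemmas 4 and 5(d), resampling $\zeta_{k+1}$ changes the second sum by at most $C\chi_k$ in $L^2$. By the Efron–Stein inequality and (14), its squared $L^2$ norm is at most $C\sum_{k\le n}\chi_k^2=o(n)$.

The third sum differs from $\sum_k\xi^0_{k+1}$ by a martingale with variance $O(\sum_{k\le n}\gamma_k)=o(n)$. Also, Lemma 6(c) gives

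$$\sum_{k\le n}(\xi_{k+1}-\xi_{k+1}^0)=o_{\mathbb P}(\sqrt n).\tag{21}$$

Together with (16), this proves (17) with $\bar m_n=n^{-1}\sum_{k=n_0}^n\mathbb E\hat z_k$. $\square$

3.3. *Proof of Corollary 2.* By (21), each run satisfies (17) with the same sequence $\xi^0$ in place of $\xi$. In run $t$, the summand of (18) with index $(i,j,l)$ is multiplied by $(2^{j-l}3^{i-j})^t$. Since $\sum_t\pi_tv^t=0$ for $v\in\mathcal E$, the weighted sum of the centerings vanishes. Since $\sum_t\pi_t=1$, the noise term is unchanged. $\square$

# APPENDIX

**A.1. Two technical lemmas.**

LEMMA 5. *For $n_0$ large enough and $n>k\ge n_0$, the following hold, with constants that do not depend on $n_0$.*

(a) *$\|G^x_{n,k}\|\le Cp_{n,k}$ and $\|G^y_{n,k}\|\le Cq_{n,k}$. Moreover, $\max_kp_{n,k}=o(\sqrt{\beta_n})$, $\max_kq_{n,k}=o(\sqrt{\gamma_n})$, and $t_{n,k}=o(\sqrt{\beta_n})$ for each fixed $k$.*

(b) *$\sum_kt_{n,k}k^{-e}\le Cn^{-e}$ for $0\le e\le b/2$. Also, $\sum_kp_{n,k}t_{n,k}\le C\beta_n$ and $\sum_kt_{n,k}^2\le C\gamma_n$.*

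(c) *For $i=1,2$,*

$$\sum_{j=k+1}^{n-1}\big(\|G^x_{n,j}\|t_{j,k}\big)^i\le C\gamma_k^{i-1}p_{n,k}^i,\qquad\sum_{j=k+1}^{n-1}\big(\|G^y_{n,j}\|t_{j,k}\big)^i\le C\gamma_k^{i-1}t_{n,k}^i.$$

(d) *If $b<1$, then $\sum_{n>k}t_{n,k}\le C$.*

PROOF. Choose $\lambda<\lambda'<\Lambda^{(H)}$ and $\kappa<\kappa'<\Lambda^{(Q_{22})}$. Rescaling a Jordan basis gives an operator norm in which $I+\beta H$ has norm at most $1-\lambda'\beta$ for small $\beta$, and similarly for $Q_{22}$. Hence

$$\|G^x_{n,k}\|\le C\beta_ke^{-\lambda'\beta_{k:n}},\qquad\|G^y_{n,k}\|\le C\gamma_ke^{-\kappa'\gamma_{k:n}}.$$

Let $\alpha$ be $\beta$ or $\gamma$, and let $c>0$ and $v\ge0$. Comparison with integrals gives

$$\sum_{k<n}\alpha_ke^{-c\alpha_{k:n}}\le C,\qquad\sum_{n>k}\alpha_ne^{-c\alpha_{k:n}}\le C,\qquad(n/k)^v\le Ce^{c\alpha_{k:n}}.\tag{22}$$

When $\alpha=\beta$ and $b=1$, the last bound requires $v\le c\beta_0$, and in that case $\lambda\beta_0>1/2$. Thus, for some $c>0$,

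$$p_{n,k}\le C\sqrt{\beta_k\beta_n}\,e^{-c\beta_{k:n}},\qquad q_{n,k}\le C\sqrt{\gamma_k\gamma_n}\,e^{-c\gamma_{k:n}}.$$

Parts (a), (b) and (d) follow from these bounds and (22), using also $p_{n,k}q_{n,k}\le\beta_n(n/k)^bq_{n,k}$.

For (c), take $n_0$ such that $2\lambda\beta_j\le\kappa\gamma_j$ for $j\ge n_0$. Note that $\beta_j\gamma_k\le\beta_k\gamma_j$ for $j>k$. Then

$$\|G^x_{n,j}\|p_{j,k}\le Cp_{n,k}\,\beta_je^{-(\lambda'-\lambda)\beta_{j:n}},\qquad\|G^x_{n,j}\|q_{j,k}\le Cp_{n,k}\,\gamma_je^{-\kappa\gamma_{k:j}/2},$$

$$\|G^y_{n,j}\|p_{j,k}\le Cp_{n,k}\,\gamma_je^{-\kappa\gamma_{j:n}/2},\qquad\|G^y_{n,j}\|q_{j,k}\le Cq_{n,k}\,\gamma_je^{-(\kappa'-\kappa)\gamma_{j:n}}.$$

In each bound, the factor that depends on $j$ is at most $C\gamma_k$, and its sum over $j$ is bounded by (22). $\square$

LEMMA 6. *Let $(v_n)$ be positive and nonrandom, and let $\nu\ge1$.*

(a) *If $\delta_n\to0$ a.s. and $Z_n=O_{[\nu]}(v_n)$, then $\delta_nZ_n=o_{[\nu]}(v_n)$.*

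(b) *If $\mathbb E_n\|Z_{n+1}\|=o(v_n)$ a.s., then $Z_{n+1}=o_{[1]}(v_n)$.*

(c) *Let $\nu\ge2$, and let $(U_k)$ be martingale differences with $\sup_k\mathbb E_k\|U_{k+1}\|^\nu<\infty$ a.s. Let $M_{n,k}$ be nonrandom matrices with $\sum_k\|M_{n,k}\|^2=O(v_n^2)$ and $M_{n,k}=o(v_n)$ for each $k$. Then $\sum_kM_{n,k}U_{k+1}=O_{[\nu]}(v_n)$. This sum is $o_{[\nu]}(v_n)$ if $\mathbb E_k\|U_{k+1}\|^\nu\to0$ a.s.*

(d) *Let $v_n=n^{-e}$ with $0\le e\le b/2$. Suppose that*

$$\|Z_n-Z_n^0\|\le C\sum_{k=n_0}^{n-1}t_{n,k}\big(\delta_k\|Z_k\|+R_k\big),$$

*where $Z_n^0=O_{[\nu]}(v_n)$, $\delta_k\to0$ a.s. and $R_k=o_{[\nu]}(v_k)$. Then $Z_n-Z_n^0=o_{[\nu]}(v_n)$.*

PROOF. By Egorov's theorem, an a.s. null sequence is dominated by a nonrandom null sequence on an event $\Omega'$ of probability arbitrarily close to $1$. The same holds for bounded sequences. Shrinking $\Omega'$, we may also assume that each of the countably many random variables involved is bounded on it. This proves (a).

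For (b), suppose that $\mathbb E_n\|Z_{n+1}\|\le\bar\delta_nv_n$ on $\Omega'$, with $\bar\delta_n\to0$ nonrandom. The event on which this inequality holds belongs to $\mathcal F_n$ and contains $\Omega'$. Hence $\mathbb E(\|Z_{n+1}\|\mathbb 1_{\Omega'})\le\bar\delta_nv_n$.

For (c), suppose that $\mathbb E_k\|U_{k+1}\|^\nu\le\bar\delta_k^\nu$ on $\Omega'$, and multiply $U_{k+1}$ by the indicator of this inequality. This changes nothing on $\Omega'$ and gives martingale differences of $L^\nu$ norm at most $\bar\delta_k$. The inequalities of Burkholder and Minkowski (see [3]) bound the $L^\nu$ norm of the sum by $C(\sum_k\|M_{n,k}\|^2\bar\delta_k^2)^{1/2}$. Both claims follow.

For (d), put $a_n=\|Z_n\mathbb 1_{\Omega'}\|_\nu/v_n$. By Lemma 5(a) and (b),

$$\|(Z_n-Z_n^0)\mathbb 1_{\Omega'}\|_\nu\le o(v_n)\Big(1+\max_{k<n}a_k\Big).$$

Thus $a_n\le C+o(1)\max_{k<n}a_k$. The sequence $(a_n)$ is therefore bounded, and the same display gives the claim. $\square$

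**A.2. Proof of Lemma 1.** We use the martingale CLT ([3], Corollary 3.1). It states that the row sums of a square integrable martingale difference array converge to $\mathcal N(0,\Sigma)$ if the sums of conditional covariances converge in probability to the nonrandom matrix $\Sigma$ and the conditional Lindeberg condition holds. To ensure square integrability, multiply $\xi_{k+1}$ by the indicator of $\{\mathbb E_k\|\xi_{k+1}\|^2\le\operatorname{tr}\Gamma+1\}$. Almost surely, this changes only finitely many terms, whose normalized contribution tends to $0$.

The Lindeberg condition follows from (A4)(ii) and Lemma 5(a), (b). By the same lemma, the normalized cross covariance is $O(\beta_n/\sqrt{\beta_n\gamma_n})$, which tends to $0$, and we may replace the conditional covariances of the noise by $\Gamma$ in the diagonal blocks.

The matrix $S_n=\beta_n^{-1}\sum_kG^x_{n,k}\Gamma_\theta(G^x_{n,k})^T$ is bounded. Since $\beta_n/\beta_{n+1}=1+\beta_n(\mathbb 1_{b=1}/\beta_0+o(1))$, it satisfies

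$$S_{n+1}=S_n+\beta_n\big[\tilde HS_n+S_n\tilde H^T+\Gamma_\theta+o(1)\big].$$

All eigenvalues of the map $S\mapsto\tilde HS+S\tilde H^T$ have negative real part. In a suitable norm, therefore, $\|S_{n+1}-\Sigma_\theta\|\le(1-c\beta_n)\|S_n-\Sigma_\theta\|+o(\beta_n)$ for some $c>0$, and $S_n\to\Sigma_\theta$. The same argument, with $\gamma_n/\gamma_{n+1}=1+o(\gamma_n)$, gives the limit $\Sigma_\mu$ for the other block. $\square$

**A.3. Proof of Proposition 1.** Let $r=b/a$ and $z_1=0$. Let $\eta$, $V_n$ and $\zeta_n$ be independent symmetric random signs, with $\eta$ measurable with respect to $\mathcal F_1$.

To check (A1), we use the following fact. If $\alpha$ is $\beta$ or $\gamma$ and $(U_n)$ is a bounded martingale difference sequence, then the solution of $Z_{n+1}=(1-\alpha_n)Z_n+\alpha_nU_{n+1}$ tends to $0$ a.s. Indeed, the squares of its weights sum to $O(\alpha_n)$, so Azuma's inequality and the Borel–Cantelli lemma apply.

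*Part 1.* We move the nonlinearity of the example in [14] to the fast equation. Take

$$f=\mu-\theta,\qquad g=-\mu+\tfrac14\min(|\mu|,1)^r,\qquad W_n=\zeta_n.$$

By the fact above, $v=\limsup|\mu_n|$ satisfies $v\le\frac14\min(v,1)^r$. Hence $\mu_n\to0$, and then $\theta_n\to0$.

Here $H=K=-1$. From (6), (9) and Lemmas 2 and 6, we get

$$\theta_n=L_n^\theta+S_n+o_{\mathbb P}(\sqrt{\beta_n}),\qquad S_n=\tfrac14\sum_kG^x_{n,k}\min(|\mu_k|,1)^r\ge0.$$

Let $S'_n\le S_n$ be the same sum with $\min(|\mu_k|,\sqrt{\gamma_k})^r$ in place of $\min(|\mu_k|,1)^r$. Then $S'_n\le C\sqrt{\beta_n}$. Since $\mu_k/\sqrt{\gamma_k}$ has a nondegenerate Gaussian limit and $\sum_kG^x_{n,k}\to1$, we also have $\liminf\mathbb ES'_n/\sqrt{\beta_n}>0$. So $S_n/\sqrt{\beta_n}$ does not tend to $0$ in probability.

As $L_n^\theta/\sqrt{\beta_n}$ is tight, the difference

$$\mathbb E\arctan(\theta_n/\sqrt{\beta_n})-\mathbb E\arctan(L_n^\theta/\sqrt{\beta_n})$$

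does not tend to $0$. By Lemma 1, (2) fails for $m_n=0$.

*Part 2.* Take

$$f=-\theta+\mu^2,\qquad g=-\mu,\qquad W_{n+1}=(1+\eta\,n^{a-b/2})^{1/2}\zeta_{n+1}.$$

The fact above gives (A1). Since $n^{a-b/2}=\gamma_n^{(r-2)/2}$, condition (S$_r$) holds with $O$ in place of $o$. Squaring the recursion for $\mu_n$ yields

$$\mu_n^2=\frac{\gamma_n+\eta\sqrt{\beta_n}}{2-\gamma_n}+\frac{2(1-\gamma_n)}{2-\gamma_n}\mu_nW_{n+1}-\frac{\mu_{n+1}^2-\mu_n^2}{\gamma_n(2-\gamma_n)}.$$

The second summand is negligible. The third is absorbed as in Section 2.3.3, with $\Theta_n=-\epsilon_{n-1}\mu_n^2/(2-\gamma_{n-1})$. Hence

$$\theta_n=L_n^\theta+m'_n+\eta\,c_n\sqrt{\beta_n}+o_{\mathbb P}(\sqrt{\beta_n}),\qquad c_n=\beta_n^{-1/2}\sum_kG^x_{n,k}\frac{\sqrt{\beta_k}}{2-\gamma_k},$$

where $m'_n$ is nonrandom. The sequence $(c_n)$ is bounded and $\liminf c_n\ge1/2$, so a subsequence converges to some $c>0$.

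Since $K=0$, $L_n^\theta$ is independent of $\eta$. For any nonrandom $(m_n)$, the modulus of the characteristic function of $\beta_n^{-1/2}(\theta_n-m_n)$ therefore converges, along this subsequence, to $e^{-\Sigma_\theta t^2/2}|\cos(ct)|$. This function has zeros, whereas a Gaussian characteristic function has none. $\square$
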